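# Prescribing Lagrangian and Legendrian singularities without extra folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The h-principles of Entov and Álvarez-Gavela realize prescribed corank-one singularities of a Lagrangian or Legendrian projection only up to an uncontrolled number of extra double folds. We prove that in dimension $n\ge2$ no extra folds are needed when the Maslov class is nonzero. When it is zero, none are needed if the prescribed Maslov potential takes at least $n$ values, including those of the original potential. For $C^0$-small Hamiltonian isotopies of a generic Lagrangian, this inclusion is also necessary.

## 1. Introduction

Let $M^{2n}$ be a symplectic manifold with a Lagrangian foliation, with tangent distribution $\gamma$. Let $f:L\to M$ be a Lagrangian embedding of a closed connected manifold of dimension $n\ge2$. The tangencies of $f$ with $\gamma$ may be arbitrary. In the *contact case*, $M^{2n+1}$ is a cooriented contact manifold, and $f$ and the foliation are Legendrian.

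A *field* is a field $N$ of Lagrangian planes in $TL\oplus T^*L$. Choosing a Lagrangian complement to $df(TL)$ turns $\gamma$ into a field $\gamma_f$. This choice is contractible and does not affect $\gamma_f\cap TL$. A field is *transverse* where $N\cap TL=0$.

A field is *Morin* if:

* $\kappa=N\cap TL$ has dimension at most one;
* the singular set $Z=\{\kappa\ne0\}$ is a transversely cut out hypersurface;
* there are closed submanifolds $Z=Z_1\supset\dots\supset Z_{n+1}=\emptyset$ with $\kappa$ nowhere tangent to $Z_i\setminus Z_{i+1}$.

Entov's generic $\Sigma^2$-nonsingular distributions are Morin. *Folds* are the points where $\kappa$ is transverse to $Z$. The *pattern* of $N$ consists of $Z$, $\kappa$ and the Maslov coorientation of $Z$. It determines Entov's chain of singularities.

An ambient isotopy $\varphi_t$ *realizes* $N$ if, for some diffeomorphism $\psi$ of $L$ isotopic to the identity, $\gamma_{\varphi_1f\psi}$ is Morin and has **exactly** the pattern of $N$. A necessary condition is that $\gamma_f$ and $N$ be homotopic.

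### Previous results

Entov [En1, Theorems A and B] realized $N$ *together with additional double folds* by a $C^0$-small isotopy. He treated oriented surfaces, and in higher dimensions homotopies that stay of corank at most one.

The best previous result is due to Álvarez-Gavela [A1, A2]. He removed these restrictions and proved relative and parametric versions. His conclusion still includes an uncontrolled number of nested double folds. Later work solved the underlying homotopy problem for folds on homotopy spheres [AD], and removed tangencies by allowing singular Lagrangians [AEN].

For smooth equidimensional maps, Eliashberg [El] showed that a nonempty fold locus can be prescribed exactly. In the symplectic and contact categories the extra folds cannot always be omitted [En2, FP].

### New results

We identify what forces the extra folds. A field with zero Maslov class can be graded. Its transverse points then have an integer *level*, the Maslov potential, which jumps by one across a fold. Let $I(N)\subset\mathbb Z$ be the interval of levels of $N$ (defined precisely in §2), and let $\nu(N)$ be its cardinality. Put $\nu(N)=\infty$ if the Maslov class is nonzero.

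**Theorem A.** *Let $N$ be a Morin field homotopic to $\gamma_f$. Assume one of the following.*

1. *The Maslov class is nonzero.*
2. *Some graded homotopy from $\gamma_f$ to $N$ has all its levels in $I(N)$.*
3. *$\nu(N)\ge n$, and $I(\gamma_f)\subset I(N)$ for the gradings at the ends of some graded homotopy.*

*Then $N$ is realized by arbitrarily $C^0$-small Hamiltonian isotopies. The same holds in the contact case.*

**Theorem B.** *Let $f$ be a graded Lagrangian embedding with a transverse point of level $m$. For every sufficiently $C^0$-small compactly supported Hamiltonian isotopy $\varphi_t$, the embedding $\varphi_1f$, graded by continuity, has a transverse point of level $m$.*

For generic $f$, both ends of $I(\gamma_f)$ are attained at transverse points. For such $f$ we obtain an exact criterion. In particular, it completely solves the $C^0$-small prescription problem for generic closed Lagrangian surfaces.

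**Corollary C.** *Let $f$ be a generic Lagrangian embedding and $N$ a Morin field. Suppose $n=2$ or $\nu(N)\ge n$. Then $N$ is realized by arbitrarily $C^0$-small Hamiltonian isotopies if and only if there is a homotopy from $\gamma_f$ to $N$ which, when the Maslov class vanishes, gives $I(\gamma_f)\subset I(N)$.*

**Corollary D.**

1. *Suppose the Maslov class vanishes and $N$ is a Morin field homotopic to $\gamma_f$. If $\nu(N)\ge\nu(\gamma_f)+n-1$, then $N$ is realized by $C^0$-small isotopies. In general it suffices to add $\nu(\gamma_f)+n-2$ double folds, a bound independent of $N$.*
2. *If a graded Morin field $N_0$ is realized by an isotopy of any size, so is every graded-homotopic Morin field $N$ with $I(N)\supset I(N_0)$ and $\nu(N)\ge n$.*
3. *Every embedded Lagrangian torus in $T^*\mathbb R^2$ is moved by an arbitrarily $C^0$-small Hamiltonian isotopy to one whose projection has exactly two circles of folds and no other singularities.*

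We do not prove a parametric theorem. When $2\le\nu(N)<n$, we do not know whether condition 2 of Theorem A is necessary.

### Method and credit

Sections 3–5 realize $N$ up to extra wrinkles *without creating new levels*. This argument does not use the earlier h-principles. Section 6 carries each wrinkle to a fold between the same two levels and absorbs it there.

Lemma 2 is a variant of holonomic approximation [EM1] with control of the cut-off; compare [A1, MT]. The walls of §6 are modelled on the direct surgeries of [El, En1]. In the smooth category, the idea of absorbing wrinkles into an existing fold is due to Eliashberg and Mishachev [EM2].

We work in the symplectic case and treat the contact case in §7.

## 2. Preliminaries

### Levels and charts

Identify a symplectic vector space with $\mathbb C^n$ so that $\gamma=\mathbb R^n$. Each Lagrangian plane has the form $P=\bigoplus e^{-i\theta_j}\mathbb Rv_j$, with $(v_j)$ an orthonormal basis of $\gamma$ and $\theta_j\in[0,\pi)$. A *grading* of $P$ is a real number $\theta\equiv\sum\theta_j \pmod\pi$. Graded planes form the universal cover $\widetilde\Lambda$ of the Lagrangian Grassmannian. Put
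$$\mu^+=\tfrac1\pi\Big(\theta-\sum\theta_j\Big),\qquad \mu^-=\mu^+-\dim(P\cap\gamma).$$
These are the usual Maslov indices of the graded pair $(P,\gamma)$. For a transverse pair their common value is the *level*.

A plane *has levels in* $[a,b]$ if it lies in the open set
$$\Lambda[a,b]=\{a\le\mu^-,\ \mu^+\le b\}.$$
For fields we use the pair $(TL,N)$ and set $I(N)=[\min\mu^-,\max\mu^+]\cap\mathbb Z$. Changing the sign of the symplectic form reverses the order of the levels.

Take Darboux coordinates $(x,w,\xi,\eta)$ with $x,\xi\in\mathbb R^k$ and $\gamma=\{d\xi=dw=0\}$. The graphs $(\xi,\eta)=A(x,w)$ of symmetric matrices, continuously graded, form a *$k$-chart*. On it
$$P\cap\gamma\cong\ker A_{xx},\qquad \mu^-=m+\operatorname{ind}A_{xx}\tag{1}$$
for a constant $m$. Thus a $k$-chart is a convex set with levels $[m,m+k]$.

**Lemma 1.**

(a) *$\Lambda[a,a]$ is contractible, and $\Lambda[a,b]$ is simply connected.*

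(b) *If $b-a+1\ge n$, the inclusion $\Lambda[a,b]\subset\widetilde\Lambda$ is a homotopy equivalence.*

(c) *Let $a<b$ and $k=\min(n,b-a)$. Let $C\subset\Lambda[a,b]\setminus\Lambda[a,b-1]$ be compact, and suppose only finitely many subspaces $P\cap\gamma$ occur for $P\in C$. Then $C$ lies in a $k$-chart with levels $[b-k,b]$.*

*Proof.* (a) The transverse planes of a given level form an affine space. The corank-one stratum between two consecutive levels is connected, and the other strata have codimension at least three. Apply van Kampen's theorem.

(b) The slice $\theta=(b+\frac12)\pi$ lies in $\Lambda[b-n+1,b]$. Each orbit of $P\mapsto e^{-it}P$ meets it once, and $\mu^\pm$ are monotone along orbits. So both spaces deformation retract onto the slice.

(c) The subspaces $P\cap\gamma$ have dimension at most $k$. Choose coordinates in which the $\eta$-space meets all of them trivially. Then $P\in C$ lies in the chart exactly when its reduction
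$$\bar P=\{(x,\xi):(x,0,\xi,\eta)\in P\text{ for some }\eta\}$$
is a graph over $x$. In that case $\bar P$ is the graph of $A_{xx}$.

Write $\bar P=\{(B\xi+v,\xi):v\in K,\ \xi\in K^\perp\}$ with $B$ symmetric on $K^\perp$. Replace $x$ by $x-s\xi$. For large $s$ we get $A_{xx}=(B-s)^{-1}\oplus0\le0$. Nearby planes of $C$ lie in the same chart and have the same $\mu^+$, so they also satisfy $A_{xx}\le0$. This property persists when $s$ increases. By compactness, one $s$ works for all of $C$. Since $\mu^+=b$ on $C$, the chart has levels $[b-k,b]$. ∎

### Rotations and small isotopies

A *rotation* of $f$ is a homotopy $G_t$ of Lagrangian plane fields in $f^*TM$ with $G_0=df(TL)$. Its *tracks* are the paths $t\mapsto G_t(x)$.

By homotopy lifting, rotations correspond to homotopies $N_t$ of $\gamma_f$. Given either one, choose symplectic isomorphisms $\Phi_t:TL\oplus T^*L\to f^*TM$ with $\Phi_t(TL)=G_t$ and $\Phi_t(N_t)=\gamma$. This preserves levels and supports, and works in families. We compare planes at nearby points of $M$ using a unitary connection that preserves $\gamma$.

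All our moves replace $f$ by the graph of $dh$ in a Weinstein neighbourhood of a piece of $L$, where $h$ is compactly supported and arbitrarily $C^1$-small. Such a move is generated by a $C^1$-small Hamiltonian. A *small isotopy* is a finite succession of these moves, of total size as small as desired. We also *reparametrize* $L$ by diffeotopies, which need not be small.

We use Weinstein's theorem [W]: near a Lagrangian $B$ transverse to $\gamma$, the foliated manifold $M$ is symplectomorphic to $T^*B$ foliated by its fibres.

### Model fields and wrinkles

For a function $v$ and a line field spanned by a unit vector $\pm e$, put
$$N_v=\{(ce,p):c\in\mathbb R,\ p(e)=cv\}.$$
This field is singular exactly where $v=0$, with kernel $e$. For fixed $e$, all the $N_v$ use the same two adjacent levels.

Every Morin field can be deformed, keeping its pattern, to equal some $N_v$ near $Z$. Indeed, extend $\kappa$ to $e$ and split $TL=e\oplus H$ near $Z$. There $N$ is the graph of a quadratic form $B$ on $e\oplus H^*$. It is singular where $v=B(e,e)$ vanishes, and $B(e,\cdot)=0$ along $Z$. Scale the other entries of $B$ to zero near $Z$. Since transverse planes form an affine space, it follows that Morin fields with the same pattern are homotopic through such fields.

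A *wrinkle* is a closed ball $D\subset L$ with the following properties:

* $\partial D$ is a regular corank-one component of the singular set;
* the kernel is tangent to $\partial D$ exactly along a standard equator;
* $e(ev)>0$ along the equator, where $e$ extends the kernel and $v$ is a defining function of $\partial D$, negative inside.

The model is $N_{\pm v}$ with $v=|x|^2-1$ and $e=\partial_1$. The *inner level* is the level just inside $\partial D$. The ball may contain other singularities; if it does not, the wrinkle is *empty*.

A field is *$N$ plus wrinkles* if its pattern is that of $N$ together with finitely many wrinkles, whose balls miss $Z$ and are pairwise disjoint or nested.

## 3. Approximation with controlled cut-off

**Lemma 2.** *Let $G_t$ be a rotation, stationary outside a compact subset $S$ of an open set $X\subset L$. Let $K\subset X$ be closed and nowhere dense, and let $\varepsilon>0$. There are a small isotopy $f_s$ supported in $S$, an $\varepsilon$-small compactly supported diffeotopy $\psi_s$ of $X$, and a family $\tau_s:X\to[0,1]$ with $\tau_0=0$, such that:*

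* *the tangent plane of $f_s$ at every $x\in X$ is $\varepsilon$-close to $G_{\tau_s(x)}(x)$;*
* *$\tau_1=1$ near $\psi_1(K)$.*

*Proof.* We first prove a claim.

*Claim.* Let $Q$ be a compactly supported field of quadratic forms on $X$, with any Riemannian metric. There is an arbitrarily $C^1$-small function $h$, supported in $\operatorname{supp}Q$, with $|\operatorname{Hess}h|\le c_n\max|Q|$. Moreover, $\operatorname{Hess}h$ is arbitrarily close to $Q$ near the image of $K$ under an arbitrarily $C^0$-small diffeotopy.

Use a partition of unity subordinate to 2-bi-Lipschitz charts to write
$$Q=\sum\alpha_i\,d\ell_i^2,\qquad \sum|\alpha_i||d\ell_i|^2\le\tfrac12c_n\max|Q|.$$
The sum is finite, and $\alpha_i$ is supported in $\operatorname{supp}Q$ and in a chart with coordinates $(\ell_i,y)$.

Consider one term $\alpha\,d\ell^2$. Tile $(\sigma,y)$-space by a lattice of small cubes with diagonal parallel to the $\sigma$-axis. Choose a lattice-periodic function $\rho$ with values in $[0,1]$, equal to $1$ outside a smooth closed ball in each open cube. The $\sigma$-lines are transverse to all faces. So we can make the average $\bar\rho(y)$ of $\rho$ along each such line uniformly small.

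Solve $g_{\sigma\sigma}=\rho-\bar\rho$ with $g$ periodic in $\sigma$. Then $h=\delta^2\alpha\,g(\ell/\delta,y)$ has $C^1$-norm $O(\delta)$, and
$$\operatorname{Hess}h=\alpha(\rho-\bar\rho)\,d\ell^2+O(\delta).$$
This is close to $\alpha\,d\ell^2$ outside finitely many small disjoint balls. Since $K$ is closed and nowhere dense, a diffeotopy supported in the corresponding cubes pushes it off these balls.

Treat the terms successively, each time using cubes so small that $K$ stays off the earlier balls. Adding the resulting functions proves the claim.

Now subdivide $[0,1]$ at times $t_j$ so that $G_t$ varies by less than $\varepsilon'$ on each interval. Suppose that on a neighbourhood $V$ of the current $K$ we have $\tau=t_j$ and the tangent plane is $\varepsilon'$-close to $G_{t_j}$.

Use a Weinstein neighbourhood with fibres orthogonal to the current Lagrangian. Over $V$, the field $G_{t_{j+1}}$ is the graph of a quadratic form of size $O(\varepsilon')$ which vanishes outside $S$. Cut it off inside $V$, away from $K$. Apply the claim with the induced metric and move to the graph of $dh$. Then raise $\tau$, inside $V$, to $t_{j+1}$ near the new $K$. This restores the inductive hypothesis.

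During this step nothing changes outside $V$. On $V$ the tangent plane stays within $C_n\varepsilon'$ of $G_t$ for all $t\in[t_j,t_{j+1}]$, with $C_n$ depending only on $n$. So errors do not accumulate, and a small $\varepsilon'$ gives the lemma. ∎

Write the tangent plane of $f_s$ as $U_s(x)G_{\tau_s(x)}(x)$, with $U_s$ unitary, close to the identity, and equal to it outside $S$. We call
$$r\longmapsto U_sG_{\tau_s+r(1-\tau_s)}$$
the *remaining rotation*. For $s=1$ it is stationary near $\psi_1(K)$.

When $K$ is the $(n-1)$-skeleton of a fine triangulation of $X$, the images under $\psi_1$ of the open $n$-simplices are called *cells*. They are as small as we like.

## 4. Creating the prescribed singularities

**Lemma 3.** *Let $N$ be a Morin field on an open set $X\subset L$, with compact singular set $Z$. Suppose $\gamma_f$ is homotopic to $N$ with compact support in $X$. After a small isotopy and a reparametrization, both compactly supported in $X$:*

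* *$\gamma_f$ has the pattern of $N$ near $Z$;*
* *over $X\setminus Z$, it is homotopic with compact support to a transverse field.*

*If the given homotopy has levels in $[a,b]$, so does the new one, and the levels near $Z$ are those of $N$.*

*Proof.* Assume $N=N_v$ on a collar of $Z$. Choose $v^\flat$ equal to $v$ near the ends of the collar and to $1$ near $Z$. This gives a field $N^\flat$, transverse near $Z$ and homotopic to $N$ without new levels.

*Making $f$ transverse near $Z$.* Apply Lemma 2, with $K=Z$, to the rotation corresponding to the homotopy $\gamma_f\simeq N^\flat$. Lift the remaining rotations to homotopies $N_{s,r}$ of $\gamma_{f_s}$, continuously in $s$, with $N_{0,1}=N^\flat$. Following $N_{1,r}$ and then $N_{1-s,1}$ joins $\gamma_{f_1}$ to $N^\flat$. For small $\varepsilon$ this homotopy has no new levels and is transverse near $\psi_1(Z)$.

Replace $f$ by $f_1\psi_1$, pull the homotopy back by $\psi_1$, and append $\psi_{1-s}^*N^\flat$. Now $\gamma_f$ is homotopic to $N^\flat$ through fields transverse near $Z$.

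By Weinstein's theorem, the foliation near $f(Z)$ is the vertical foliation of a cotangent bundle. Change this chart by the time-one flow of $p(e)^2/2$. In coordinates with $e=\partial/\partial q_1$, the leaves become the level sets of $(q_1-p_1,q_2,\dots,q_n)$. In this chart the graph of $dh$ has field $N_{1-e^2h}$, where $e^2h=e(eh)$.

In particular, $\gamma_f=N_1=N^\flat$ near $Z$. By Lemma 1(a) and homotopy extension, we may take the homotopy to be stationary on a neighbourhood $V$ of $Z$.

*Creating the pattern.* It suffices to find a $C^1$-small $h$, supported in $V$, with $1-e^2h=v$ near $Z$. The homotopy then leads to $N_{v^\flat-e^2h}$ on the collar. Linear interpolation from $v^\flat-e^2h$ to $v$ continues it to $N$, and is stationary near $Z$.

We construct $h$ by downward induction on the strata. Suppose the error $u=1-v-e^2h$ vanishes near $Z_{i+1}$. Near the compact set $Z_i\cap\operatorname{supp}u$, choose a hypersurface containing $Z_i$ and transverse to $e$. Solve $e^2h'=u$ with zero Cauchy data on it.

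The solution vanishes near the points of $Z_i$ outside $\operatorname{supp}u$, so it extends by zero to a neighbourhood of $Z_i$. Both $h'$ and $dh'$ vanish on $Z_i$. Cutting $h'$ off at distance $\delta$ from $Z_i$ therefore gives a function of $C^1$-norm $O(\delta)$. Adding it to $h$ removes the error near $Z_i$. ∎

## 5. An h-principle that creates no new levels

**Lemma 4.** *Let $(t,y):\Delta\to\mathbb R\times\mathbb R^{n-1}$ be a local diffeomorphism. Let $A$ be a field of symmetric matrices on $\Delta$ with $A_{tt}>0$ outside a compact set. For each of the following two properties, there are arbitrarily $C^1$-small compactly supported functions $h$ such that $A'=A+D^2h$ has that property.*

(i) *At each point, $A'_{tt}>0$ or $A'_{yy}$ is negative definite.*

(ii) *The set $\{A'_{tt}\le0\}$ is a finite disjoint union of balls, each satisfying the wrinkle conditions for $v=A'_{tt}$ and $e=\partial_t$.*

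*Proof.* Let $\alpha$ be a compactly supported cut-off equal to $1$ near $\{A_{tt}\le0\}$. Let $C$ be a compact neighbourhood of its support. Choose a 1-periodic $g$ with $g''$ equal to a large positive constant on $[-\frac13,\frac13]$. Put
$$h_0=\delta^2\alpha\,g(t/\delta),\qquad A^0=A+D^2h_0.$$
There are constants $0<c<B$, independent of small $\delta$, such that $|A^0|\le B$ on $C$ and
$$A^0_{tt}\ge c\quad\text{on } C\cap\{t/\delta\in[-\tfrac13,\tfrac13]+\mathbb Z\}.\tag{2}$$
Also $A^0_{tt}>0$ outside $\operatorname{supp}\alpha$.

Put $R=\sqrt n+1$. Colour $\mathbb Z^{n-1}$ with colours $1,\dots,m$ so that points of equal colour are more than $2R$ apart. Choose disjoint closed intervals $J_1<\dots<J_m$ in $(0,\frac13)$. Choose functions $\beta_i\ge0$, compactly supported in $(0,1)$, such that:

* $\beta_i>0$ on $J_i$, and $\beta_i=0$ on $J_j$ for $j<i$;
* $\beta_i''\ge0$ outside $J_i$, $\beta_i''\ge1$ on $[\frac13,\frac23]$, and $\beta_i''=0$ on $J_j$ for $j\ne i$;
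* on $J_i$, the function $-\beta_i''$ is a bump whose only interior critical point is a nondegenerate maximum of value at least $1$.

To obtain $\beta_i$, place positive parts of $\beta_i''$ just left of $J_i$ and to the right of $J_m$. Adjust the masses so that the zeroth and first moments of $\beta_i''$ vanish.

Let $\chi_i\ge0$ be a radial smoothing of $\max(n-|y|^2,0)$, supported in $\{|y|<R\}$, with negative radial derivative wherever $\chi_i>0$ and $y\neq0$. We alter the function only where it is small, so $\chi_i\ge1$ on $[-\frac12,\frac12]^{n-1}$. For constants $B_i>B$ set
$$h=h_0+\sum\delta^2B_i\,\beta_i(t/\delta-l)\,\chi_i(y/\delta-z).$$
Here $(l,z)\in\mathbb Z\times\mathbb Z^{n-1}$, and $i$ is the colour of $z$. There is one summand for each component of $\{l\le t/\delta\le l+1,\ |y/\delta-z|\le R\}$ that meets $\operatorname{supp}\alpha$. For small $\delta$ these components are embedded boxes in $C$. The $B_i$ and $\chi_i$ will not depend on $\delta$, so $\|h\|_{C^1}=O(\delta)$.

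Where $t/\delta\notin\bigcup J_i+\mathbb Z$, every summand contributes nonnegatively to $A'_{tt}$. Where also $A^0_{tt}\le0$, some summand contributes more than $B$. So $A'_{tt}>0$ at all such points. By (2), the set $\{A'_{tt}\le0\}$ therefore lies in the parts $t/\delta-l\in J_i$ of the boxes of colour $i$. There
$$A'_{tt}=A^0_{tt}+B_i\beta_i''\chi_i.\tag{3}$$

For (i), choose $B_1,\chi_1,B_2,\chi_2,\dots$ in this order. Require
$$2B_i\min_{J_i}\beta_i>B+\sum_{j<i}B_j\max\beta_j\,\max|D^2\chi_j|.$$
Require also that $\chi_i=n-|y|^2$ near the set where $B_i\chi_i\max|\beta_i''|\ge c$. If (3) is nonpositive at a point, then $D^2\chi_i=-2\,\mathrm{Id}$ there. Hence $A'_{yy}<0$.

For (ii), take $B_i=B+1$ and rescale each box by $1/\delta$. On the part where (3) applies, $A^0_{tt}$ is $C^\infty$-close to a constant $s\in[c,B]$, uniformly as $\delta\to0$. The set $\{s+B_i\beta_i''\chi_i\le0\}$ is a star-shaped ball whose boundary is regular and transverse to the rays. On the boundary, the $t$-derivative vanishes exactly on the central hyperplane, where the second $t$-derivative is positive. So the ball is a wrinkle. These properties are stable under small perturbations, uniformly in $s\in[c,B]$. ∎

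The next proposition confines the top level to wrinkles.

**Proposition 5.** *Suppose that over an open set $X$ the field $\gamma_f$ is homotopic, with compact support and levels in $[a,b]$, to a transverse field of level $m<b$. After a small isotopy supported in $X$, there are finitely many empty wrinkles $D_j$ of inner level $b$, slightly larger disjoint balls $D_j^+$, and a field $N'$ such that:*

* *$N'=\gamma_f$ outside the $D_j^+$, and $N'$ is transverse of level $b-1$ on them;*
* *$N'$ is homotopic, with compact support and levels in $[a,b-1]$, to a transverse field.*

*Proof.* Put $k=\min(n,b-a)$ and $\Lambda'=\Lambda[a,b-1]$. A *top chart* is a $k$-chart with levels $[b-k,b]$. By (1), it meets $\Lambda'$ in the connected set where $A_{xx}$ has a positive eigenvalue.

Call a path *short* if it lies in $\Lambda'$ or in one top chart. This is an open condition. Call a plane field along $f$ *good* if it is homotopic within $\Lambda'$, with compact support, to a transverse one.

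**Step 1: a rotation with short tracks and a good end.** Let $G_t$ be the given rotation. We may assume its tracks are real analytic. To see this, embed the Grassmann bundle in a vector bundle, approximate by Bernstein polynomials in $t$, and project back. Each track ends at a transverse plane, so it is singular at only finitely many times.

Fix a track $c$. The times with $c(t)\notin\Lambda'$ form finitely many closed intervals, possibly points, in $[0,1)$. By Lemma 1(c), $c$ maps a slight enlargement of each interval into a top chart. On that enlargement, replace $c$ by a path in the intersection of the chart with $\Lambda'$. Keep its endpoints, except for an endpoint at $t=0$.

Linear interpolation in the charts gives a homotopy $c_s$ with $c_0=c$, with $c_1\subset\Lambda'$, and with $c_s(1)=c(1)$. All the paths $s\mapsto c_s(t)$ are short. Shortness, the inclusion $c_1\subset\Lambda'$, and transversality of $c(1)$ survive multiplication by unitary matrices near the identity.

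Cover the support of $G$ by finitely many trivializing neighbourhoods, on each of which the tracks are sufficiently close to one such $c$. Apply Lemma 2 to the skeleton of a fine triangulation. On each cell meeting the support, the new tangent plane has the form $U(x)c(\tau(x))$. Here $U$ is close to the identity, and $\tau=1$ near the boundary of the cell.

The rotations $s\mapsto Uc_s(\tau)$ are stationary near the cell boundaries, so they fit together. Their tracks are short. The end is good, by the homotopy $r\mapsto Uc_1(\tau+r(1-\tau))$.

**Step 2: one chart per cell.** Apply Lemma 2 to this new rotation and another fine triangulation. The remaining rotation is stationary near the skeleton and ends at a good field $G^*$. By openness and compactness, one of the following holds over each cell $\Delta$.

* The remaining rotation lies in $\Lambda'$. We leave such cells unchanged.
* It lies in the top chart of a single system of Darboux coordinates, in which the leaves are the level sets of $(\xi,w)$. After an orthogonal change of the $x$-coordinates, $G^*$ satisfies $A_{11}>0$ throughout $\Delta$.

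In the second case $(x,w):\Delta\to\mathbb R^n$ is a local diffeomorphism. The matrix $A$ of the tangent plane has $A_{11}>0$ outside a compact subset of $\Delta$. Adding $dh$ to $(\xi,\eta)$ replaces $A$ by $A+D^2h$.

**Step 3: producing the wrinkles.** Apply Lemma 4(i) with $t=x_1$, obtaining $A'$. Put $x'=(x_2,\dots,x_k)$. The compact set $\{A'_{11}\le0\}$ lies in the open set $\Delta'=\{A'_{x'x'}<0\}$. If $k=1$, take $\Delta'=\Delta$.

On $\Delta'$, use $(x_1,\xi',w)$ as independent variables. This is a 1-chart with levels $[b-1,b]$. The tangent plane has a matrix $\hat A$ in it, with
$$\hat A_{11}=A'_{11}-A'_{1x'}(A'_{x'x'})^{-1}A'_{x'1}\ge A'_{11}.$$
So Lemma 4(ii) applies on $\Delta'$ and gives a matrix $\hat A'$. We obtain empty wrinkles $D_j$ of inner level $b$. Outside them the tangent plane lies in $\Lambda'$.

Add to $\hat A'$ a nonnegative multiple of $dx_1^2$, supported in the $D_j^+$, that makes its $11$-entry positive. Call the resulting plane field $G'$. We claim that $G'$ is good.

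Choose $\lambda\ge0$, compactly supported in $\Delta'$, with $A'_{11}+\lambda>0$. The matrices $A'+\lambda\,dx_1^2$ and $\hat A+\lambda\,dx_1^2$ describe the same plane field in the two charts. This field is linearly homotopic to $G'$ in the convex set $\{\hat A_{11}>0\}$, with compact support in $\Delta'$. It is linearly homotopic to $G^*$ in the convex set $\{A_{11}>0\}$, with compact support in $\Delta$. Both sets lie in $\Lambda'$. On the unchanged cells, the remaining rotation joins $G'$ to $G^*$ in $\Lambda'$. This proves the claim.

Converting these rotations to homotopies of fields gives $N'$. ∎

**Proposition 6.** *Under the hypotheses of Lemma 3, a small isotopy and a reparametrization, compactly supported in $X$, turn $\gamma_f$ into $N$ plus wrinkles. If the given homotopy has levels in $[a,b]$, so does the result.*

*Proof.* Consider first the graded statement, by induction on $b-a$. If $a=b$, then $f$ is already transverse.

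Otherwise apply Lemma 3 and treat the components of $X\setminus Z$ separately. We may then assume that $N$ is transverse, of constant level $m$. Changing the sign of the symplectic form if necessary, assume $m<b$. Apply Proposition 5.

Starting from a transverse field of level $m$, insert $b-1-m$ concentric model wrinkles around each $D_j^+$. Choose their signs so that the level rises to $b-1$. Call the resulting Morin field $N''$. A model wrinkle is undone by deforming its function $v$ to one without zeros. Hence $N''$ is homotopic to $N'$, with compact support and levels in $[a,b-1]$.

Both fields are transverse of level $b-1$ on the balls $D_j^+$. By Lemma 1(a), we can make them equal there and make the homotopy stationary there. On $D_j^+\setminus D_j$, replace both by $\gamma_f$. The inductive hypothesis now applies to $N''$ on $X\setminus\bigcup D_j$. The wrinkles it produces, those of $N''$, and the $D_j$ form the required family.

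In the ungraded case, apply Lemma 3 first. On each component of $X\setminus Z$ the homotopy ends at a transverse field, so it can be graded. Its levels are bounded by compactness, and the graded statement applies. ∎

## 6. Absorbing the wrinkles

In this section $\gamma_f$ is Morin, with singular set $\Sigma$.

### Walls

A *membrane* is a compact two-sided hypersurface $W\subset L$, each component of which meets $\Sigma$, such that:

* near $W$, the field can be graded with only two adjacent levels;
* the interior of $W$ meets $\Sigma$ transversely in a closed manifold $Y$ of fold points, at which the kernel is not tangent to $W$;
* $\partial W$ consists of *free* components, disjoint from $\Sigma$, and possibly the equator of a wrinkle, which $W$ meets from outside, transversely to $\Sigma$.

**Lemma 7.** *A small isotopy near a membrane $W$ thickens each component of $W\setminus Y$ to a thin wall of the other level, bounded by two sheets of folds. The walls end as follows.*

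(a) *At a free boundary the two sheets join as at the equator of a wrinkle, with the wall inside.*

(b) *At the equator of a wrinkle the two sheets continue its hemispheres, and only folds remain.*

(c) *At $Y$ the two walls are displaced in opposite directions along $\Sigma$, and each opens into the region of its own level. The two facing sheets join. Each of the other two sheets joins the half of $\Sigma$ on its side. Only folds occur. The direction of displacement can be chosen freely on each component of $Y$.*

*Proof.* Extend $W$ slightly past its boundary. It is isotropic, and $TW\cap\gamma=0$. In the plane bundle $TW^\omega/TW$, both $TL$ and $\gamma$ determine lines. These coincide exactly at singular points.

Since only two levels occur, the angle from the second line to the first lifts to a function $\theta:W\to(-\pi,\pi)$. Choose a smooth function $\phi$ with
$$\max(\theta,0)<\phi<\min(\theta+\pi,\pi).$$
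The line at angle $\phi$ is transverse to both. Thicken $W$ in this direction to a Lagrangian strip $W\times(-\epsilon,\epsilon)$, with coordinates $(w,s)$. The strip is transverse to $\gamma$, so Weinstein's theorem applies to it.

Let $x$ be the momentum conjugate to $s$, up to sign. Then $(x,w)$ are coordinates on $L$ near $W=\{x=0\}$, and we are in a 1-chart. The singular set is the zero set of $u=\partial s/\partial x$, and the kernel is $\partial_x$. Moving to the graph of $dh$ replaces $u$ by $u'=u+h_{xx}$. Folds are the simple zeros of $u'$ on the $x$-lines. Write $u=u_0(w)+u_1(w)x+O(x^2)$.

Choose an even compactly supported function $g$ with
$$g''(0)=-1,\quad g''''(0)>0,\quad g'''>0\text{ on }(0,1),\quad g''(1)=0,\quad g''\ge0\text{ on }[1,\infty).$$
Then $\phi_0=1+2g''$ has exactly two zeros, both simple.

Choose a function $T$, smooth off these zeros, with $T'>0$, with $T=\pm1/\phi_0$ near each zero, and with $T(\sigma)=\sigma$ for large $|\sigma|$. Then $\phi_1=T\phi_0$ is smooth, and
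$$\phi_0\phi_1'-\phi_1\phi_0'>0.\tag{4}$$
By adding to $T$ a function with small derivative, supported on a long distant interval, we make the zeroth and first moments of $\phi_1-\sigma$ vanish. Then $\phi_1=\sigma+g_1''$ with $g_1$ compactly supported. Put
$$h=\delta^2\beta(w)\,g(x/\delta)+\delta^3\chi(w)u_1(w)\,g_1(x/\delta).$$
Here $\chi$ is a cut-off equal to $1$ near $Y$ and supported in a small neighbourhood of $Y$ where $u_1\ne0$. We take $\beta=2u_0$ except near $\partial W$. Set $\sigma=x/\delta$.

*Away from $Y$ and $\partial W$.* Here $u_0$ is bounded away from zero and $u'=u_0\phi_0(\sigma)+O(\delta)$. This gives the two sheets of folds.

*Near $Y$.* Where $\chi=1$,
$$u'=u_0\phi_0(\sigma)+\delta u_1\phi_1(\sigma)+O(\delta^2),$$
with the same estimate for the $\sigma$-derivative on bounded $\sigma$-intervals. The vector $(u_0,\delta u_1)$ has norm at least a constant times $\delta$. By (4), all zeros are simple, and they stay simple as the error term is scaled away.

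The zero set is therefore isotopic to the graph $u_0=-\delta u_1T(x/\delta)$, where $u_0$ is a normal coordinate to $Y$ in $W$. The three branches of $T$ give the three junctions in (c). Before the construction we may tilt $W$ about each component of $Y$, keeping it transverse to $\Sigma$, to either side of the kernel. The two choices give mirror images, hence opposite displacements.

*At a free boundary.* Take $\beta=\lambda u_0$, where $\lambda$ decreases from $2$ to $0$ across a collar, with nonzero derivative in between. Then $u'=u_0(1+\lambda g''(\sigma))+O(\delta)$. The two zeros merge nondegenerately near $\lambda=1$, $\sigma=0$. This gives (a).

*At the equator of a wrinkle.* By symmetry, assume $u<0$ inside the wrinkle, so that $u_{xx}>0$ near the equator. Shift $x$ by a function of $w$ so that $u_x(0,w)=0$ there. Then $u_0$ is a defining function of the equator in $W$, and $u\ge u_0+2cx^2$ for some $c>0$.

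Take $\beta=\delta^2\beta_0(u_0/\delta^2)$, where $\beta_0\ge0$ and
$$\beta_0(r)>r\ \text{ for all }r,\qquad\beta_0(r)=0\ \text{ for }r\le-c,\qquad\beta_0(r)=2r\ \text{ for }r\ge1.$$
Nothing changes where $u_0\le-c\delta^2$. Elsewhere $u'$ is negative at $x=0$ and positive for $|x|\ge\delta$. For $0<|x|\le\delta$, its $x$-derivative has the sign of $x$. So there are exactly two simple zeros, which gives (b).

In all cases $\beta$ is bounded in $C^1$, so $\|h\|_{C^1}=O(\delta)$. ∎

### Two moves

**Lemma 8.** *Let $D$ be a wrinkle. Suppose it is joined from outside, by an arc with interior disjoint from $\Sigma$, to a fold point $z$ on another component of $\Sigma$. Each of the following changes can be made by a small isotopy and a reparametrization, leaving the rest of the pattern unchanged.*

* *Absorption. If the level beyond $z$, measured along the arc, equals the inner level of $D$, then $\partial D$ disappears and the contents of $D$ move beyond $z$.*
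* *Wrapping. The ball $D$ and its contents move beyond $z$, where they are enclosed in one new wrinkle.*

*Proof.* Identify a neighbourhood of the union of $D$ and the arc with $\mathbb R^n$, so that $D$ is a small ball and the sheet through $z$ is a hyperplane $H$.

*Wrapping.* Let $W$ be a hemisphere with boundary on $H$ that encloses $D$, prolonged by a short cylinder beyond $H$. Apply Lemma 7, displacing the hemispherical wall outward.

The outer sheet of this wall and the outer part of $H$ form a hypersurface of folds isotopic to $H$. The other sheets bound the half-ball under the hemisphere with the cylindrical wall attached. This is a ball of revolution containing $D$. Its boundary consists of folds except along the rim of the cylindrical wall. The rim is a standard equator, so the ball is a wrinkle by Lemma 7(a). It lies beyond the new copy of $H$.

*Absorption.* Take a circle crossing $H$ twice, with a tubular neighbourhood $S^1\times\mathbb R^{n-1}$. Use coordinates $(\theta,y)$ in which $H=\{\theta=0,\pi\}$. Position the hypersurface $\{|y|=1\}$ so that it meets $D$ in the equatorial disc. Removing the interior of this disc gives a membrane $W$.

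Apply Lemma 7. By (b), the ball $D$ fills the hole in the wall. Ignoring the contents of $D$, we get, up to isotopy, two full cylindrical walls: $W_-$ over $-\pi<\theta<0$ and $W_+$ over $0<\theta<\pi$. Displace $W_-$ outward at $\theta=0$, and $W_+$ outward at $\theta=\pi$.

The new fold locus is isotopic to a hypersurface of revolution. By Lemma 7(c), its profile in the $(\theta,|y|)$-annulus consists of two disjoint arcs.

* One enters along $\theta=0$, follows the outer sheet of $W_-$ and then the inner sheet of $W_+$, and reaches the axis along $\theta=0$.
* The other enters along $\theta=\pi$, follows the outer sheet of $W_+$ and then the inner sheet of $W_-$, and reaches the axis along $\theta=\pi$.

Along each arc, $\theta$ decreases by $2\pi$. So the fold locus is isotopic to the image of $H$ under
$$(\theta,y)\longmapsto(\theta-2\pi\lambda(|y|),\,y),$$
where $\lambda$ is a cut-off equal to $1$ near $0$. Scaling $\lambda$ to zero isotopes this map to the identity. Thus the fold locus is isotopic to $H$, with compact support. The contents of $D$ lie on the side having the inner level of $D$, which is the far side.

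In both moves, we reparametrize to return the new sheet to $H$. Its coorientation is the old one, since the adjacent levels are unchanged. The old and new kernels are both transverse to $H$, so a diffeotopy fixing $H$ identifies them. ∎

## 7. Proofs of the main results

### Theorem A

By Lemma 1(b) and obstruction theory, condition 3 implies condition 2. By Proposition 6 we may assume that $\gamma_f$ is $N$ plus wrinkles. Under condition 2, all their levels lie in $I(N)$. It suffices to remove one innermost wrinkle $D$ without changing the rest of the pattern.

Measure levels so that the level just outside $D$ is $0$. By symmetry, assume its inner level is $1$.

There is a path in $L\setminus D$, starting next to $D$, along which the level reaches $1$. Under condition 1, go around a loop of positive Maslov index. Under condition 2, go to a point outside all wrinkles at which the inner level of $D$ is attained. Both are possible because $n\ge2$. Make the path cross the singular set transversely at folds, and stop it when it first reaches level $1$.

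We carry $D$ along this path. In a region of level $\ell\le0$, the object being carried will be a tower of $1-\ell$ nested wrinkles, with inner levels $\ell+1,\dots,1$. Initially the tower is $D$ itself.

When the path goes down a level, wrap the tower using Lemma 8. When it goes up a level, absorb the outermost wrinkle of the tower. Both moves preserve the description of the tower and leave the rest of the pattern unchanged. At the last crossing, from level $0$ to level $1$, the only remaining wrinkle of the tower is absorbed.

Repeating this removes all wrinkles and proves the symplectic case.

In the contact case, replace the graph of $dh$ by the 1-jet of $h$, and take Lagrangian planes in the contact distribution. We used the Darboux theorem for foliations, the isotropic and Lagrangian neighbourhood theorems, and Weinstein's theorem. Their standard contact versions identify each local model with the contactization of the symplectic model, foliated by the Legendrian lifts of the leaves. In particular, a Legendrian $B$ transverse to the leaves within the contact distribution has a neighbourhood modelled on $J^1B\to J^0B$. Tangencies and levels are unchanged by these lifts, and $C^1$-small functions generate $C^0$-small contact isotopies. The same proof therefore applies. ∎

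### Theorem B

We use Sikorav's theorem in its one-parameter form [S, T]. A Hamiltonian isotopy of the zero section of $T^*B$, with $B$ closed, has a continuous family of generating functions $F_t:B\times\mathbb R^d\to\mathbb R$, equal at infinity to a fixed nondegenerate quadratic form. Let $j$ be the index of that form.

Near the given transverse point, choose Darboux coordinates in which $f(L)=\{p=0\}$ and the leaves are $\{q=\text{const}\}$. Choose a Weinstein neighbourhood of the diagonal in $\overline M\times M$ which near this point is
$$(q,p,Q,P)\longmapsto (P-p)\,dQ+(q-Q)\,dp\ \in\ T^*_{(Q,p)}M.$$
If $\varphi_t$ is sufficiently $C^0$-small, its graphs stay in this neighbourhood. They form a compactly supported Hamiltonian isotopy of the zero section of $T^*M$. Embed a neighbourhood of the support in a closed manifold $B$ and apply the theorem.

For $Q$ near $0$, the restriction $F_t(Q,0,\cdot)$ is a generating family for $\varphi_tf(L)$ near the given point. At transverse points, the level differs from the Morse index of the corresponding critical point by a constant. This constant is the same for all $t$ and all points of a small disc in $L$, by continuity. At $t=0$ there is a single critical point, of index $j$ and level $m$.

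For generic $Q$, the function $F_1(Q,0,\cdot)$ is Morse. The relative homology of its sublevel sets at $+\infty$ and $-\infty$ is nonzero in degree $j$. So it has a critical point of index $j$. This gives a transverse point of $\varphi_1f$ of level $m$. ∎

### Corollary C

Sufficiency follows from Theorem A. In the one remaining case, $n=2$ and $\nu(N)=1$, the inclusion $I(\gamma_f)\subset I(N)$ says that $f$ is already transverse.

Conversely, an isotopy realizing $N$ gives a homotopy from $\gamma_f$ to $N$, because fields with equal patterns are homotopic. If the isotopy is small enough, Theorem B shows that both ends of $I(\gamma_f)$ lie in $I(N)$. ∎

### Corollary D

(1) The loop $e^{i\pi t}N$ shifts the grading by $\pm n$. If $\nu(N)\ge\nu(\gamma_f)+n-1$, some translate of $I(N)$ by a multiple of $n$ contains $I(\gamma_f)$. So Theorem A(3) applies.

In general, insert a double fold in a top-level region of $N$. To do so, use $N_v$ on a spherical shell, with $e$ radial and $v$ changing sign twice. With the appropriate sign this raises $\nu(N)$ by one, and it does not change the homotopy class. At most $\nu(\gamma_f)+n-2$ insertions are needed.

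(2) Apply Theorem A(3) to the embedding that realizes $N_0$.

(3) By Viterbo [V], the Maslov class is twice a primitive class. In suitable angular coordinates $(q_1,q_2)$ on the torus, it equals the Maslov class of
$$N=\operatorname{span}\{\cos q_1\,\partial_{q_1}+\sin q_1\,dq_1,\ dq_2\}.$$
This field has exactly two circles of folds. Both $N$ and $\gamma_f$ are trivial as plane bundles, so their Euler classes vanish. Oriented fields on an oriented surface are classified up to homotopy by their Maslov and Euler classes [En1, Proposition 4.1]. Hence $N$ is homotopic to $\gamma_f$, and Theorem A(1) applies. ∎
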